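\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}

\title{\bf A short existence proof for porous medium flow\\[6pt]
with nonlocal pressure in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nguyen and V\'azquez on existence and a priori
estimates for porous medium equations with fractional pressure in a bounded domain. It uses
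one stationary problem, two inequalities for its solution, and one passage to the limit. One
estimate that was originally stated pointwise in time is obtained in integrated form. We show
that its pointwise form is false for the solutions of the original paper.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Fix a bounded open set $\Omega\subset\R^N$, $N\ge1$, and exponents $m_1,m_2>0$, $0<s<1$.
Writing $r^{[a]}=|r|^{a-1}r$, we consider the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\partial_tu-\dive\big(|u|^{m_1}\nabla A^{-s}u^{[m_2]}\big)=f
 &\text{in }\Omega_T=\Omega\times(0,T),\\[4pt]
u=0&\text{on }\partial\Omega\times(0,T),\\[4pt]
u(0)=u_0&\text{in }\Omega,
\end{array}\right.
\end{equation}
with bounded data of arbitrary sign. Here $A=-\Delta$ is the Dirichlet Laplacian, and its
powers are spectral. If $(\varphi_j)$ is an orthonormal basis of eigenfunctions, with
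eigenvalues $\lambda_j$, and $w_j=\int_\Omega w\varphi_j$, then
\[
A^\beta w=\sum_j\lambda_j^\beta w_j\varphi_j,\qquad
\|w\|_{\cH^\beta}^2=\int_\Omega|A^{\beta/2}w|^2=\sum_j\lambda_j^\beta w_j^2 .
\]
These norms define spaces $\cH^\beta$, $\beta\in\R$, with $\cH^0=L^2(\Omega)$,
$\cH^1=H^1_0(\Omega)$ and $\cH^{-\beta}=(\cH^\beta)^*$.

Nguyen and V\'azquez \cite[Theorem 1]{NV} constructed weak solutions of \eqref{P} for all
these exponents, with energy estimates and a smoothing effect. The purpose of this paper is to
give a simpler proof.

Earlier work: in the whole space, the case $m_1=m_2=1$ goes back to Biler, Karch and Monneau
\cite{BKM} and to Caffarelli and V\'azquez \cite{CV}. A nonlinear pressure is treated in
\cite{BIK}, a nonlinear mobility in \cite{STV}, and both together in \cite{DD}, again through
a chain of regularizations. The construction in \cite{NV} removes five parameters in
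succession. Its energy estimates use the extension problem, and its smoothing effect is proved
by Moser iteration.

Three later papers are close to our method. Del Teso, G\'omez-Castro and Jakobsen \cite{TGJ}
solve an implicit finite volume scheme by Schaefer's theorem, evaluate it at a maximum point,
and prove its convergence. They consider nonnegative solutions, $m_2=1$ and the Riesz pressure.
Carrillo, Fronzoni and S\"uli \cite{CFS} use implicit time steps for a model with added linear
diffusion and Neumann conditions. Chodron de Courcel \cite{Ch} obtains the smoothing effect
without iteration, for nonnegative solutions on the torus with $m_2=1$, from a nonlinear
maximum principle of the type found in \cite{CC,CoVi}. He also points out that such a principle
may be useful for general $m_1,m_2$. Lemma \ref{L:max} below is a version of this idea that
requires no smoothness.

\medskip
\noindent{\bf\large Definition and main results}
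\smallskip

Throughout the paper,
\[
\gamma=m_1+m_2,\qquad \sigma=1-s,\qquad \nu=\frac{2\sigma}{N}.
\]
The flux in \eqref{P} need not be a function when $s<1/2$. As in \cite[Lemma 4]{NV}, its
action on $\nabla\phi$ is understood by duality:
\begin{equation}\label{N}
\cN(u,\phi)=-\big\langle \dive(|u|^{m_1}\nabla\phi),\,A^{-s}u^{[m_2]}\big\rangle .
\end{equation}
Lemma \ref{L:flux} shows that this is well defined when $u^{[\gamma]}\in\cH^\sigma$. For
bounded $u$ it equals $\int_\Omega|u|^{m_1}\nabla A^{-s}u^{[m_2]}\cdot\nabla\phi$ whenever
$A^{-s}u^{[m_2]}\in H^1_0(\Omega)$. We keep the notion of solution of \cite{NV}.

\begin{definition}
A function $u\in L^{\max\{1,\gamma\}}(\Omega_T)$ is a weak solution of \eqref{P} if
$\cN(u,\cdot)$ belongs to $L^1(0,T;(W_0^{2,\infty}(\Omega))^*)$ and, for every
$\phi\in C_c^2(\Omega\times[0,T))$,
\begin{equation}\label{weak}
-\int_{\Omega_T}u\,\partial_t\phi+\int_0^T\cN(u,\phi)\,dt
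=\int_\Omega u_0\,\phi(0)+\int_{\Omega_T}f\phi .
\end{equation}
\end{definition}

\begin{theorem}\label{T}
Let $u_0\in L^\infty(\Omega)$, $f\in L^\infty(\Omega_T)$ and
$M=\|u_0\|_1+\|f\|_{L^1(\Omega_T)}$. Problem \eqref{P} has a weak solution
$u\in L^\infty(\Omega_T)$, weakly continuous from $[0,T]$ to $L^2(\Omega)$, such that
$u^{[\gamma]}\in L^2(0,T;\cH^\sigma)$ and the following estimates hold for all $t\in(0,T]$.

\smallskip
\noindent{\rm\bf(I)} $\|u^\pm(t)\|_1\le\|u_0^\pm\|_1+\|f^\pm\|_{L^1(\Omega_T)}$. Hence
$u\ge0$ if $u_0,f\ge0$.

\smallskip
\noindent{\rm\bf(Ia)} For every $\vartheta\in[0,\nu]$,
\[
\|u\|_{L^{\gamma+\vartheta,\infty}(\Omega_T)}\le CM^{\frac{1+\vartheta}{\gamma+\vartheta}}.
\]

\noindent{\rm\bf(Ib)} For every $\theta>0$,
\[
\int_0^T\Big\|\frac{u^{[\gamma/2+\theta]}}{1+|u|^{2\theta}}\Big\|_{\cH^\sigma}^2\le CM .
\]

\noindent{\rm\bf(II)} For every $p\in(1,\infty)$,
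\[
\|u(t)\|_p^p+\frac{4m_2p(p-1)}{(\gamma+p-1)^2}
\int_0^t\big\|u^{[\frac{\gamma+p-1}2]}\big\|_{\cH^\sigma}^2
\le\|u_0\|_p^p+p\int_0^t\!\!\int_\Omega|f||u|^{p-1}.
\]

\noindent{\rm\bf(III)} $\|u(t)\|_\infty\le\|u_0\|_\infty+T\|f\|_{L^\infty(\Omega_T)}$.

\smallskip
\noindent{\rm\bf(IV)} Let $f=0$, $q_0\in[1,\infty)$ and $N(\gamma-1)+2\sigma q_0>0$. For
$q\in[q_0,\infty]$,
\begin{equation}\label{sm1}
\|u(t)\|_q\le CR_q(t),\qquad
R_q(t):=\|u_0\|_{q_0}^{\frac{N(\gamma-1)q_0/q+2\sigma q_0}{N(\gamma-1)+2\sigma q_0}}\;
t^{-\frac{N(1-q_0/q)}{N(\gamma-1)+2\sigma q_0}}.
\end{equation}
If in addition $1<q<\infty$, then
\begin{equation}\label{sm2}
\int_t^T\big\||u|^{\frac{\gamma+q-1}2}\big\|_{\cH^\sigma}^2
\le\int_t^T\big\|u^{[\frac{\gamma+q-1}2]}\big\|_{\cH^\sigma}^2\le CR_q(t)^q .
\end{equation}
\end{theorem}

This covers all the exponents, dimensions and data of \cite[Theorem 1]{NV}, and $\partial\Omega$
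need not be smooth. The conclusions differ from the ones printed there in two places.

First, the proof of (Ia) in \cite[Lemma 5]{NV} derives three cases of our estimate:
$\vartheta=\nu$ if $s>1-N/2$; $\vartheta=1-1/r$, $r>1$, if $s=1-N/2$; and $\vartheta=1$ if
$s<1-N/2$. The printed statement interchanges the first and third conditions and misprints two
powers of $M$. We follow the proof.

Second, \cite{NV} states \eqref{sm2} in the pointwise form
\begin{equation}\label{pointwise}
\big\||u(t)|^{\frac{\gamma+q-1}2}\big\|_{\cH^\sigma}^2\le C\,t^{-1}R_q(t)^q .
\end{equation}
\emph{We do not prove \eqref{pointwise} for all $t$.} By \eqref{sm2} and Chebyshev's
inequality, for any $\eta\in(0,1)$ it holds with constant $C/\eta$ on each interval $(t/2,t)$,
outside a set of measure at most $\eta t$. The argument in \cite[Lemma 10]{NV} passes from a
bound on $\int_{t/4}^{2t}F$ to a bound on $F(t)$, a step that fails for functions with tall
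thin peaks. The gap cannot be filled. The solutions of \cite{NV} are vanishing viscosity
limits, and for these \eqref{pointwise} is false with $q=q_0=12$:

\begin{proposition}\label{P:counter}
Let $\Omega$ be the unit disc in $\R^2$, $m_1=m_2=1$, $s=2/3$ and $f=0$. For each $\Lambda>0$
there is $u_0\in L^\infty(\Omega)$ such that every vanishing viscosity solution satisfies
\[
\big\||u(t)|^{13/2}\big\|_{\cH^\sigma}^2>\Lambda\,t^{-1}\|u_0\|_{12}^{12}
\]
for almost all $t$ in a subinterval of $(0,T)$.
\end{proposition}

The proof of Theorem \ref{T} uses the single approximation
\begin{equation}\label{scheme}
\frac{u^n-u^{n-1}}{\tau}-\tau\Delta v^n-\dive\big(|u^n|^{m_1}\nabla A^{-s}v^n\big)=f^n,
\qquad v^n=(u^n)^{[m_2]} .
\end{equation}
Implicit time stepping is classical for doubly nonlinear equations, see \cite{AL}. The point of
\eqref{scheme} is that the viscosity acts on $v^n$ rather than on $u^n$. The nonlocal term is
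then a compact perturbation, and neither the powers nor $A^{-s}$ need to be smoothed. Section
\ref{S:frac} prepares the tools, Section \ref{S:step} treats one step, Section \ref{S:limit}
lets $\tau\to0$, and Section \ref{S:smooth} proves (IV). Proposition \ref{P:counter} plays no
part in this and is proved in the Appendix.

\medskip
\noindent{\sc Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$,
$r^\pm=\max\{\pm r,0\}$, and $1_E$ for the indicator of $E$. Positive constants $C,c$ may
depend on $N$, $\Omega$ and the exponents involved, but not on the data, $T$ or $\tau$.

\section{The fractional Laplacian and the flux}\label{S:frac}

The kernel $H_\rho(x,y)$ of $e^{-\rho A}$ is symmetric and satisfies (see \cite{Da})
\begin{equation}\label{heat}
0\le H_\rho(x,y)\le(4\pi\rho)^{-N/2}\le\tfrac13\rho^{-N/2},\qquad
\int_\Omega H_\rho(x,y)\,dy\le1 .
\end{equation}
For $v,w\in L^2(\Omega)$ put $E_\rho(v,w)=\int_\Omega(v-e^{-\rho A}v)\,w$. By symmetry,
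\begin{equation}\label{Erho}
E_\rho(v,w)=\frac12\iint H_\rho(x,y)\big(v(x)-v(y)\big)\big(w(x)-w(y)\big)
+\int_\Omega(1-e^{-\rho A}1)\,vw .
\end{equation}
For $0<\beta<1$ and $c_\beta=\beta/\Gamma(1-\beta)$ we have
$\lambda^\beta=c_\beta\int_0^\infty(1-e^{-\rho\lambda})\rho^{-1-\beta}d\rho$. Hence
\begin{equation}\label{sub}
\sum_j\lambda_j^\beta v_jw_j=c_\beta\int_0^\infty E_\rho(v,w)\,\frac{d\rho}{\rho^{1+\beta}}
\end{equation}
for $v,w\in\cH^\beta$, and also for $v=w\in L^2(\Omega)$ if the value $+\infty$ is allowed. We
denote this form by $\cE(v,w)$ when $\beta=\sigma$.

Let $v\in H^1_0(\Omega)$, let $a\ge0$ be bounded and piecewise continuous, and let
$B(r)=\int_0^ra$. The chain rule gives the identity on which the estimates rest:
\begin{equation}\label{key}
\int_\Omega a(v)\,\nabla A^{-s}v\cdot\nabla v
=\int_\Omega\nabla A^{-s}v\cdot\nabla B(v)=\cE(v,B(v))\ge0 .
\end{equation}
Indeed, $E_\rho(v,B(v))\ge0$ for every $\rho$ by \eqref{Erho}.

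The next three inequalities are standard. The first is the Stroock--Varopoulos inequality, and
the second is of Faber--Krahn type.

\begin{lemma}\label{L:form}
{\rm(a)} Let $G,B,\Psi$ be locally absolutely continuous and vanish at $0$, with $G',B'\ge0$
and $(\Psi')^2\le G'B'$. If $G(u),B(u)\in\cH^\sigma$, then
$\|\Psi(u)\|_{\cH^\sigma}^2\le\cE(G(u),B(u))$.

\noindent{\rm(b)} If $|\{w\ne0\}|\le\mu$, then $\|w\|_2^2\le C\mu^\nu\|w\|_{\cH^\sigma}^2$.

\noindent{\rm(c)} Let $0<\theta<1$ and $0<\beta<\theta\sigma$. If $F(r)=|r|^\theta$ or
$F(r)=r^{[\theta]}$, then $\|F(w)\|_{\cH^\beta}\le C\|w\|_{\cH^\sigma}^\theta$.
\end{lemma}

\begin{proof}
In each case we estimate $E_\rho$ and then integrate by \eqref{sub}.

(a) By Cauchy--Schwarz, $(\Psi(r)-\Psi(r'))^2\le(G(r)-G(r'))(B(r)-B(r'))$. Use this in both
terms of \eqref{Erho}, with $r'=0$ in the second.

(b) For $\rho\ge\mu^{2/N}$, \eqref{heat} gives
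$\int we^{-\rho A}w\le\|w\|_1^2/(3\mu)\le\frac13\|w\|_2^2$. So
$E_\rho(w,w)\ge\frac23\|w\|_2^2$ for these $\rho$.

(c) We have $|F(r)-F(r')|\le2|r-r'|^\theta$, and the two measures in \eqref{Erho} have total
mass at most $|\Omega|$. H\"older's inequality and
$1-e^{-\rho\lambda_j}\le C\min\{1,\rho\}^\sigma\lambda_j^\sigma$ give
\[
E_\rho(F(w),F(w))\le CE_\rho(w,w)^\theta
\le C\min\{1,\rho\}^{\theta\sigma}\|w\|_{\cH^\sigma}^{2\theta}.\qedhere
\]
\end{proof}

The idea of sharing the regularity of $u^{[\gamma]}$ between the two factors of the flux comes
from \cite[Lemma 4]{NV}.

\begin{lemma}\label{L:flux}
If $u^{[\gamma]}\in\cH^\sigma$ and $\phi\in W^{2,\infty}(\Omega)$, then \eqref{N} is well
defined and
\begin{equation}\label{flux}
|\cN(u,\phi)|\le C\|\phi\|_{W^{2,\infty}}\|u^{[\gamma]}\|_{\cH^\sigma}.
\end{equation}
If $u_k\to u$ boundedly and a.e.\ in $\Omega_T$, and $u_k^{[\gamma]}$ is bounded in
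$L^2(0,T;\cH^\sigma)$, then $\cN(u_k,\cdot)\to\cN(u,\cdot)$ in
$L^1(0,T;(W_0^{2,\infty}(\Omega))^*)$.
\end{lemma}

\begin{proof}
Let $\beta_i=\sigma^2m_i/\gamma$. The map $h\mapsto\dive(h\nabla\phi)$ sends $\cH^0$ to
$\cH^{-1}$ and $\cH^1$ to $\cH^0$, with norm at most $C\|\phi\|_{W^{2,\infty}}$. By
interpolation of weighted $\ell^2$ spaces, it sends $\cH^{\beta_1}$ to $\cH^{\beta_1-1}$. Since
$\beta_1+\beta_2=(1-s)^2>1-2s$, the operator $A^{-s}$ sends $\cH^{\beta_2}$ to
$\cH^{1-\beta_1}$. Therefore
\begin{equation}\label{bilinear}
|\langle\dive(h\nabla\phi),A^{-s}g\rangle|
\le C\|\phi\|_{W^{2,\infty}}\|h\|_{\cH^{\beta_1}}\|g\|_{\cH^{\beta_2}} .
\end{equation}
Take $h=|u|^{m_1}$ and $g=u^{[m_2]}$. Lemma \ref{L:form}(c), with $w=u^{[\gamma]}$ and
$\theta=m_i/\gamma$, gives \eqref{flux}.

For the last assertion, $|u_k|^{m_1}$ and $u_k^{[m_2]}$ converge in $L^2(\Omega_T)$. By Lemma
\ref{L:form}(c) they are bounded in $L^2(0,T;\cH^{\beta_i'})$ for some $\beta_i'>\beta_i$, with
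$i=1,2$ respectively. Hence they converge in $L^2(0,T;\cH^{\beta_i})$, and \eqref{bilinear}
applies.
\end{proof}

\section{A stationary problem}\label{S:step}

Fix $\tau>0$ and $z\in L^\infty(\Omega)$. One step of \eqref{scheme} consists in finding
$u\in L^\infty(\Omega)$ such that $v=u^{[m_2]}\in H^1_0(\Omega)$ and
\begin{equation}\label{step}
\int_\Omega(u-z)\phi+\tau^2\int_\Omega\nabla v\cdot\nabla\phi
+\tau\int_\Omega|u|^{m_1}\nabla A^{-s}v\cdot\nabla\phi=0\qquad\forall\,\phi\in H^1_0(\Omega).
\end{equation}

\begin{lemma}\label{L:step}
Problem \eqref{step} has a solution with $\|u\|_\infty\le\|z\|_\infty$.
\end{lemma}

\begin{proof}
Let $\zeta(r)$ be $r^{[1/m_2]}$ truncated at the levels $\pm(\|z\|_\infty+1)$. Define
$S:H^1_0\to H^1_0$ by
\[
S(v)=\tau^{-2}A^{-1}\Big(z-\zeta(v)+\tau\dive\big(|\zeta(v)|^{m_1}\nabla A^{-s}v\big)\Big).
\]
Schaefer's theorem \cite[\S9.2.2]{Ev} says that a continuous compact map $S$ of a Banach space
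has a fixed point if the solutions of $v=\lambda S(v)$, $0\le\lambda\le1$, form a bounded set.

If $v_k\rightharpoonup v$ in $H^1_0$, then $v_k\to v$ in $L^2$ and $A^{-s}v_k\to A^{-s}v$ in
$H^1_0$. As $\zeta$ is bounded and continuous, $S(v_k)\to S(v)$ in $H^1_0$. So $S$ is
continuous and compact. If $v=\lambda S(v)$, testing with $v$ and using \eqref{key} and
$\zeta(v)v\ge0$ gives $\tau^2\|\nabla v\|_2^2\le\|z\|_2\|v\|_2$. This bounds $v$ by
Poincar\'e's inequality. Hence $S$ has a fixed point $v$.

Test its equation with $(v-k)^+$, where $k=\|z\|_\infty^{m_2}$. By \eqref{key},
$\int(\zeta(v)-z)(v-k)^+\le0$. Since $\zeta(v)>z$ on $\{v>k\}$, we get $v\le k$. Likewise
$v\ge-k$. The truncation is therefore inactive, and $u=v^{[1/m_2]}$ solves \eqref{step}.
\end{proof}

We call $(\Phi,\Psi)\in C^1(\R)\times C(\R)$ an \emph{entropy pair} if
$\Phi(0)=\Phi'(0)=\Psi(0)=0$, the functions $\Phi'$ and $\Psi$ are piecewise $C^1$ on compact
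subintervals of $\R\setminus\{0\}$, and
\begin{equation}\label{pair}
\Psi'(r)^2=m_2|r|^{\gamma-1}\Phi''(r).
\end{equation}
In particular $\Phi$ is convex and nonnegative. For $p>1$ an example is
\begin{equation}\label{power}
\Phi(r)=|r|^p,\qquad \Psi(r)=\frac{2\sqrt{m_2p(p-1)}}{\gamma+p-1}\;r^{[\frac{\gamma+p-1}2]} .
\end{equation}

\begin{lemma}[Entropy inequality]\label{L:ent}
For every solution of \eqref{step} and every entropy pair,
\[
\int_\Omega(u-z)\Phi'(u)+\tau\|\Psi(u)\|_{\cH^\sigma}^2\le0 .
\]
\end{lemma}

\begin{proof}
Suppose first that the pair vanishes near $0$, and let
$B(r)=\int_0^r|\xi|^{m_1}\Phi''(\xi)\,d\xi$. On the bounded range of $v$, both $\Phi'(u)$ and
$B(u)$ are nondecreasing Lipschitz functions of $v$. Take $\phi=\Phi'(u)$ in \eqref{step}. The
second term is nonnegative. The third equals $\tau\cE(u^{[m_2]},B(u))$ by \eqref{key}, and is
at least $\tau\|\Psi(u)\|_{\cH^\sigma}^2$ by Lemma \ref{L:form}(a).

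In general, multiply $\Phi''$ and $\Psi'$ by $1_{\{|r|>1/j\}}$. The resulting pairs satisfy
$\Phi_j'\to\Phi'$ and $\Psi_j\to\Psi$ uniformly, and $\|\cdot\|_{\cH^\sigma}$ is lower
semicontinuous on $L^2(\Omega)$.
\end{proof}

\begin{lemma}[Decay of the maximum]\label{L:max}
Let $u\ne0$ solve \eqref{step}. Put $U=\|u\|_\infty$ and $\mu=|\{|u|>3^{-1/m_2}U\}|$. Then
\[
U+\frac{\tau}{3\Gamma(s)}\,\mu^{-\nu}U^\gamma\le\|z\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $V=U^{m_2}$. Changing the signs of $u$ and $z$ if necessary, we may assume that
$V=\operatorname{ess\,sup}v$. Since $v\le V/3+V1_{\{|v|>V/3\}}$, \eqref{heat} gives
\[
e^{-\rho A}v\le\tfrac23V\qquad\text{for }\rho\ge\mu^{2/N}.
\]
Let $\frac23V<k<V$ and take $\phi=(v-k)^+$ in \eqref{step}. By \eqref{key} the last term is
$\tau\cE(v,B(v))$, where $B(v)$ vanishes on $\{v\le k\}$ and $B(v)\ge k^{m_1/m_2}\phi$. In
\eqref{sub} we discard the nonnegative contribution of $\rho<\mu^{2/N}$, and find
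\[
\cE(v,B(v))\ge c_\sigma\int_{\mu^{2/N}}^\infty\frac{d\rho}{\rho^{1+\sigma}}\;
\big(k-\tfrac23V\big)\int_\Omega B(v)
\ge\frac{\mu^{-\nu}}{\Gamma(s)}\big(k-\tfrac23V\big)k^{m_1/m_2}\int_\Omega\phi .
\]
The first term of \eqref{step} is at least $(k^{1/m_2}-\|z\|_\infty)\int\phi$, and the second
is nonnegative. Divide by $\int\phi>0$ and let $k\uparrow V$.
\end{proof}

\section{Existence of weak solutions by time discretization}\label{S:limit}

Let $\tau=T/J$ with $J\in\mathbb N$, and let $f^n$ be the mean of $f$ over
$((n-1)\tau,n\tau)$. Starting from $u^0=u_0$, let $u^n$ be given by Lemma \ref{L:step} with
$z=u^{n-1}+\tau f^n$. For $t\in[0,T]$ and $n=\lceil t/\tau\rceil$, set $u_\tau(t)=u^n$ and
$t_\tau=n\tau$.

\medskip
\noindent{\bf 1. Uniform estimates.} Lemma \ref{L:step} gives
\begin{equation}\label{dinf}
\|u_\tau(t)\|_\infty\le\|u_0\|_\infty+T\|f\|_{L^\infty(\Omega_T)} .
\end{equation}
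By convexity, $\Phi(u^n)-\Phi(u^{n-1})\le(u^n-u^{n-1})\Phi'(u^n)$. Summing Lemma \ref{L:ent}
over $n$, we get for $0\le t'\le t\le T$
\begin{equation}\label{dent}
\int_\Omega\Phi(u_\tau(t))+\int_{t'_\tau}^{t_\tau}\|\Psi(u_\tau)\|_{\cH^\sigma}^2
\le\int_\Omega\Phi(u_\tau(t'))+\int_{t'_\tau}^{t_\tau}\!\!\int_\Omega f\,\Phi'(u_\tau).
\end{equation}
The pair \eqref{power} with $p=\gamma+1$ shows that $u_\tau^{[\gamma]}$ is bounded in
$L^2(0,T;\cH^\sigma)$. Summing \eqref{step} gives, for $\phi\in C_c^2(\Omega)$,
\begin{equation}\label{deq}
\int_\Omega(u_\tau(t)-u_0)\phi=\int_0^{t_\tau}
\Big(\int_\Omega\big(f\phi+\tau u_\tau^{[m_2]}\Delta\phi\big)-\cN(u_\tau,\phi)\Big).
\end{equation}

\noindent{\bf 2. Compactness.} By \eqref{flux}, the time integrand in \eqref{deq} is bounded in
$L^2(0,T)$. Thus, for each such $\phi$,
\[
\int_\Omega(u_\tau(t)-u_\tau(t'))\phi=O\big((|t-t'|+\tau)^{1/2}\big).
\]
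Choose a sequence $\tau\to0$ along which $u_\tau(t)$ converges weakly in $L^2(\Omega)$ for all
rational $t$. By the last estimate and \eqref{dinf}, $u_\tau(t)\rightharpoonup u(t)$ for every
$t\in[0,T]$, and $u$ is weakly continuous.

Strong convergence follows by the usual monotonicity argument (compare \cite{Mo}). The
embedding $L^2(\Omega)\subset\cH^{-\sigma}$ is compact, so $u_\tau\to u$ in
$L^2(0,T;\cH^{-\sigma})$ by dominated convergence. Hence
\begin{align*}
0&\le\int_{\Omega_T}(u_\tau-u)\big(u_\tau^{[\gamma]}-u^{[\gamma]}\big)\\
&\le\|u_\tau-u\|_{L^2(0,T;\cH^{-\sigma})}\|u_\tau^{[\gamma]}\|_{L^2(0,T;\cH^\sigma)}
-\int_{\Omega_T}(u_\tau-u)u^{[\gamma]}\longrightarrow0 .
\end{align*}
As $r^{[\gamma]}$ is strictly increasing, $u_\tau\to u$ a.e.\ in $\Omega_T$ along a
subsequence. By Fatou's lemma, $u^{[\gamma]}\in L^2(0,T;\cH^\sigma)$.

\medskip
\noindent{\bf 3. The equation.} By Lemma \ref{L:flux}, $\cN(u,\cdot)$ lies in
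$L^1(0,T;(W_0^{2,\infty}(\Omega))^*)$, and \eqref{deq} becomes
\[
\int_\Omega(u(t)-u_0)\phi=\int_0^t\Big(\int_\Omega f\phi-\cN(u,\phi)\Big).
\]
Given $\phi\in C_c^\infty(\Omega\times[0,T))$, apply this identity to $\partial_t\phi(\cdot,t)$
and integrate in $t$. Fubini's theorem gives \eqref{weak}, which extends to $C_c^2$ by density.
So $u$ is a weak solution.

\medskip
\noindent{\bf 4. Proof of (I), (II) and (III).} Estimate (III) follows from \eqref{dinf}. Let
$\tau\to0$ in \eqref{dent} with $t'=0$. We use convexity in the first term, Fatou's lemma in
the second, and dominated convergence in the last. For every $t$ and every entropy pair,
\begin{equation}\label{ent}
\int_\Omega\Phi(u(t))+\int_0^t\|\Psi(u)\|_{\cH^\sigma}^2
\le\int_\Omega\Phi(u_0)+\int_0^t\!\!\int_\Omega f\,\Phi'(u).
\end{equation}
The pair \eqref{power} gives (II). If $\Phi''=k^{-1}1_{(0,k)}$, then $0\le\Phi'\le1$, and
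$\Phi(r)\to r^+$ as $k\to0$. This gives (I) for $u^+$, and the case of $u^-$ is symmetric.

\medskip
\noindent{\bf 5. Proof of (Ia) and (Ib).} We now choose $\Psi$ first and define $\Phi$ by
\eqref{pair}. Since $|\Phi'|\le\int_\R\Phi''$ and $\Phi(r)\le|r|\int_\R\Phi''$, inequality
\eqref{ent} yields
\begin{equation}\label{L1}
\int_0^T\|\Psi(u)\|_{\cH^\sigma}^2\le\frac M{m_2}\int_\R\Psi'(r)^2|r|^{1-\gamma}\,dr
\end{equation}
whenever the last integral is finite. For $\Psi(r)=r^{[\gamma/2+\theta]}/(1+|r|^{2\theta})$ its
integrand is at most $C|r|^{-1}\min\{|r|^{2\theta},|r|^{-2\theta}\}$. This proves (Ib).

For $\Psi(r)=\min\{1,(2|r|/k-1)^+\}$, $k>0$, the right side of \eqref{L1} is $CMk^{-\gamma}$.
By (I), $\Psi(u(t))$ vanishes outside a set of measure at most $\mu=\min\{|\Omega|,2M/k\}$.
Lemma \ref{L:form}(b) then gives, for $0\le\vartheta\le\nu$,
\[
|\{(x,t):|u|>k\}|\le\int_0^T\|\Psi(u)\|_2^2\le C\mu^\nu Mk^{-\gamma}
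\le CM^{1+\vartheta}k^{-\gamma-\vartheta}.
\]
This is (Ia).

\section{Smoothing effect and universal bound}\label{S:smooth}

It remains to prove (IV). Let $f=0$ and $u_0\ne0$. The hypothesis on $q_0$ says that
$\alpha:=\gamma-1+\nu q_0>0$. By \eqref{dent}, $\|u^n\|_p\le\|u_0\|_p$ for all $p>1$, and hence
also for $p=1$. Put $U_n=\|u^n\|_\infty$. As long as $U_n>0$, Chebyshev's inequality bounds the
number $\mu$ of Lemma \ref{L:max} by $C(\|u_0\|_{q_0}/U_n)^{q_0}$. Therefore
\begin{equation}\label{rec}
U_n\big(1+a\tau U_n^\alpha\big)\le U_{n-1},\qquad a=c\,\|u_0\|_{q_0}^{-\nu q_0}.
\end{equation}
Let $\tau$ be so small that $a\tau U_0^\alpha\le1$. By concavity,
$1-(1+x)^{-\alpha}\ge(1-2^{-\alpha})x$ on $[0,1]$. So \eqref{rec} implies
\[
U_n^{-\alpha}-U_{n-1}^{-\alpha}\ge(1-2^{-\alpha})\,a\tau .
\]
Summing over $n$, we obtain $\|u_\tau(t)\|_\infty\le C(at)^{-1/\alpha}=CR_\infty(t)$. It
follows that
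\[
\|u_\tau(t)\|_q\le\|u_0\|_{q_0}^{q_0/q}\|u_\tau(t)\|_\infty^{1-q_0/q}\le CR_q(t),
\]
and \eqref{sm1} follows by weak lower semicontinuity. Next, \eqref{dent} between the times $t$
and $T$, for the pair \eqref{power} with $p=q$, gives
\[
\int_{t_\tau}^T\big\|u_\tau^{[\frac{\gamma+q-1}2]}\big\|_{\cH^\sigma}^2
\le C\|u_\tau(t)\|_q^q\le CR_q(t)^q .
\]
Fatou's lemma yields the second inequality in \eqref{sm2}. The first is Lemma \ref{L:form}(a)
with $G(r)=B(r)=r$ and $\Psi(r)=|r|$. This finishes the proof of Theorem \ref{T}.
\hfill$\square$

\medskip
The same computation gives the universal bound of \cite[Theorem 2]{NV} for these solutions.

\begin{corollary}
If $f=0$ and $\gamma>1$, then $\|u(t)\|_\infty\le Ct^{-1/(\gamma-1)}$.
\end{corollary}

\begin{proof}
Use $\mu\le|\Omega|$ in Lemma \ref{L:max}. Then \eqref{rec} holds with $\alpha=\gamma-1$ and
$a=c|\Omega|^{-\nu}$.
\end{proof}

\section{Appendix: failure of the pointwise energy bound}

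We prove Proposition \ref{P:counter}. In the example, a fixed background drives a small
positive square against a faint negative cloud made of thin stripes. The collision is brief and
cuts the stripes into the square, which makes its $\cH^\sigma$ norm large.

With $b=-\nabla A^{-2/3}u$, the equation reads $\partial_tu+\dive(|u|b)=0$. A \emph{vanishing
viscosity solution} is a limit in $L^1(\Omega_T)$, along a sequence $\delta\to0$, of bounded
solutions $u_\delta\in C([0,T];L^2)\cap L^2(0,T;H^1_0)$ of this equation with
$-\delta\Delta u$ added and with datum $u_0$. This is the construction of
\cite[Section 4]{NV}. Passing to a subsequence, $u_\delta(t)\to u(t)$ in $L^1(\Omega)$ for
$t=0$ and for almost all $t$. Only such times are used below.

The kernel $G=\Gamma(s)^{-1}\int_0^\infty H_\rho\,\rho^{s-1}d\rho$ of $A^{-s}$ is smooth off
the diagonal. In the disc one has the classical bound
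$|\nabla_xH_\rho(x,y)|\le C\rho^{-3/2}e^{-c|x-y|^2/\rho}$ (see \cite[Ch.~IV, \S16]{LSU} for
$\rho\le1$; for $\rho\ge1$ the decay is exponential). Hence
\begin{equation}\label{G}
|\nabla_xG(x,y)|\le C|x-y|^{-5/3},\qquad \|b(t)\|_\infty\le C\|u(t)\|_{12}.
\end{equation}

\noindent{\bf 1. Properties of the limits.} Test the viscous equation with
$\pm(\pm u_\delta-k)^+$ for $k\ge0$, with $u_\delta^{11}$, and with $u_\delta$. By \eqref{key},
$\sqrt\delta\,\nabla u_\delta$ is bounded in $L^2(\Omega_T)$, and both $u_\delta$ and $u$
satisfy
\begin{equation}\label{mp}
-\|u_0^-\|_\infty\le u\le\|u_0^+\|_\infty,\qquad\|u(t)\|_{12}\le\|u_0\|_{12}.
\end{equation}
Now test with $\pm\phi\min\{u_\delta^\pm/k,1\}$, where $\phi\ge0$ is Lipschitz on
$\overline{\Omega_T}$. When the derivative falls on the truncation, the viscous term has a good
sign, and the transport term is $O(\int_{\{0<|u_\delta|<k\}}|\nabla u_\delta|)$. Letting
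$k\to0$ and then $\delta\to0$, we obtain Kato's inequality
\begin{equation}\label{kato}
\Big[\int u^\pm\phi\Big]_{t'}^{t}\le\int_{t'}^t\!\int u^\pm(\partial_t\phi\pm b\cdot\nabla\phi),
\qquad t'<t.
\end{equation}
Suppose that $|b-e|\le r(t)$ on $\{u^\pm(t)>0\}$, for a constant vector $e$ and a bounded
function $r$. The choice $\phi=(\operatorname{dist}(x\mp te,\supp u_0^\pm)-\int_0^tr)^+$ shows
that
\begin{equation}\label{supp}
u^\pm(t)\text{ is supported within distance }\textstyle\int_0^tr\text{ of }\supp u_0^\pm\pm te.
\end{equation}

\noindent{\bf 2. The data.} Some eigenfunction has nonzero gradient at $0$, so
$\nabla_xG(0,\cdot)\not\equiv0$. After a rotation and a normalization, we can thus fix
$z\in C_c^\infty(\Omega\setminus\{0\})$ with $-\nabla A^{-s}z(0)=e_1$. We shall choose
$\kappa>0$ small, then an integer $n$ large, then $\ve>0$ small. The constants $C,c$ do not
depend on these parameters. Put
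\begin{gather*}
L=\kappa\ve^{-2},\qquad Q=(0,1)^2,\\
P=(2L,2L+1/\ve)\times\{y\in(0,1):\cos2\pi ny<-\tfrac12\},\\
u_0(x)=z(x)+\ve^{-2}(1_Q-\ve1_P)(\ve^{-12}x).
\end{gather*}
Then $\ve|P|=\frac13$ and $\|u_0\|_{12}\le C$. So $|b|\le C$ by \eqref{G} and \eqref{mp}.

For $t\le2\ve^{10}$, \eqref{supp} with $e=0$ splits $u$ into a far part and a near part,
supported within $C\ve^{10}$ of $\supp z$ and of $0$ respectively. Test the equation with
$\nabla_xG(x,\cdot)$ times a fixed cutoff around $\supp z$. This shows that the far part
contributes $e_1+O(\ve^{10})$ to $b(x,t)$ for $|x|\le C\ve^{10}$.

Write the near part as $\ve^{-2}w(\ve^{-12}x,\ve^{-12}t)$, and let
$\tilde b(x,t)=b(\ve^{12}x,\ve^{12}t)$. For $t\le2L$, the pair $(w,\tilde b)$ satisfies
$\partial_tw+\dive(|w|\tilde b)=0$, \eqref{kato} and \eqref{supp}. Moreover,
\[
-\ve\le w\le1,\qquad \int w^+\le1,\qquad\int w^-\le\tfrac13,\qquad\int w=\tfrac23 .
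\]
Let $Ig=|\cdot|^{-5/3}*g$, so that $\|Ig\|_\infty\le C\|g\|_\infty^{5/6}\|g\|_1^{1/6}$. By
\eqref{G}, on the support of $w$,
\begin{equation}\label{drift}
|\tilde b-e_1|\le C\ve^{10}+C\ve^2I|w|\le C\ve^2(\ve^{5/6}+Iw^+)\le C\ve^2 .
\end{equation}

\noindent{\bf 3. The supports.} Take any $t_1\in(L-2,L-1)$ and $t_2\in(L+1/\ve,L+2/\ve)$. Then
$t_2-t_1\le3/\ve$ and $t_2<2L$. By \eqref{supp} and \eqref{drift}, $w^+(t)$ is supported in the
$C\kappa$-neighbourhood $Q_t$ of $Q+te_1$, and $w^-(t)$ in that of $P-te_1$. Note that
$|Q_t|\le1+C\kappa$.

For $t\le t_1$ the two supports are at least $(L-t)/2$ apart, so $Iw^+\le C(L-t)^{-5/3}$ on
$\supp w^-(t)$. We apply \eqref{supp} and \eqref{drift} again. For $t\le t_2$, the function
$w^-(t)$ is supported within distance
\[
C\ve^2(\ve^{5/6}L+1+1/\ve)\le C\ve^{5/6}
\]
of $P-te_1$. For small $\ve$ it therefore vanishes outside $\{0<x_2<1\}$, and wherever
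$\psi(x):=(\cos2\pi nx_2)^+$ is positive.

\medskip
\noindent{\bf 4. The square loses mass.} Let $m=1-\int w^+(t_2)$, so that
$\int w^-(t_2)=\frac13-m$. For $t\le t_2$ we have $|\{w(t)>0\}|\ge\int w^+(t)\ge1-m$, and hence
\[
\int_{Q_t}w^-(t)\le\ve(C\kappa+m).
\]
Use \eqref{kato} for $w^-$ with $\phi=\min\{1,(1+t-x_1)^+\}$. On the support of $w^-$, this
function is $0$ at time $t_1$ and $1$ at time $t_2$, and
$\partial_t\phi-\tilde b\cdot\nabla\phi\le3\cdot1_{Q_t}$. We get
$\frac13-m\le9(C\kappa+m)$, that is, $m\ge\frac1{30}-C\kappa$.

\medskip
\noindent{\bf 5. The loss is confined to the stripes.} Up to time $t_1$, a fixed strip around
$\{x_1=L+\frac12\}$ separates the two supports. So $\int w^+(t_1)=1$. Since
$w^+(t_1)\le1_{Q_{t_1}}$, it follows that $\|w^+(t_1)-1_{Q+t_1e_1}\|_1\le C\kappa$. The mean of
$\psi$ is $1/\pi$, and thus $\int w^+(t_1)\psi\ge1/\pi-C\kappa$.

By the equation and \eqref{drift}, the quantity $\int w^+\psi=\int w\psi$ changes by at most
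$Cn\ve$ on $[t_1,t_2]$. Hence $W=w^+(t_2)$ satisfies
\[
\int W\Big(\psi-\frac1\pi\Big)\ge\frac m\pi-C\kappa-Cn\ve\ge\frac1{100},
\]
once $\kappa$ is fixed small enough and $\ve$ is small in terms of $\kappa$ and $n$. Since
$1/\pi=n\int_0^{1/n}\psi(\cdot-he_2)\,dh$, there is $h\in(0,1/n)$ with
$\|W(\cdot+he_2)-W\|_1\ge\frac1{100}$. By H\"older's inequality,
\[
\int\big|W^{13/2}(\cdot+he_2)-W^{13/2}\big|^2\ge\int|W(\cdot+he_2)-W|^{13}\ge c .
\]

\noindent{\bf 6. Conclusion.} Let $t=\ve^{12}t_2\ge\kappa\ve^{10}$, and let $g=|u(t)|^{13/2}$,
extended by zero. Interpolation between $L^2$ and $H^1_0$ gives
$\|g(\cdot+y)-g\|_{L^2(\R^2)}\le C|y|^{1/3}\|g\|_{\cH^{1/3}}$. At time $t_2$ the support of
$w^-$ is at distance greater than $1$ from $Q_{t_2}$. So Step 5, with $y=\ve^{12}he_2$, yields
\[
c\,\ve^{-26}\ve^{24}\le\|g(\cdot+y)-g\|_{L^2(\R^2)}^2\le C\ve^8n^{-2/3}\|g\|_{\cH^{1/3}}^2 .
\]
Thus $t\|g\|_{\cH^{1/3}}^2\ge c\kappa n^{2/3}$, while $\|u_0\|_{12}\le C$. This holds for
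almost every $t_2\in(L+1/\ve,L+2/\ve)$, and $n$ is arbitrary. Proposition \ref{P:counter}
follows. \hfill$\square$

\section*{Comments and open questions}

\noindent$\bullet$ The counterexample uses a change of sign and $s>1/2$. We do not know whether
\eqref{pointwise} holds for nonnegative data, or for $s\le1/2$. Nor do we exclude that, for the
data of the Appendix, it holds for some weak solution that violates \eqref{mp} or \eqref{kato}.

\smallskip
\noindent$\bullet$ Uniqueness is neither used nor proved, for \eqref{P} or for \eqref{step}.

\smallskip
\noindent$\bullet$ The results of \cite[Section 6]{NV} on distributions and measures as data
start from the bounded case. We have not revisited them.

\noindent{\sc Keywords.} Porous medium equation, spectral fractional Laplacian, implicit time
discretization, smoothing effect.

\medskip
\noindent{\sc Mathematics Subject Classification.} 35R11, 35K65, 35B45.

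\end{document}
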